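\documentclass[11pt,a4paper]{article}
\usepackage{indentfirst,mathrsfs,amsfonts,amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\io}{\iota}
\newcommand{\Imm}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Global existence and blow-up for the NLKG\\ in super-critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear Klein-Gordon equation (NLKG)
$$
\partial_t^2u+u-\Delta u+f(u)=0,\qquad f(u)=\sum_{k\ge2}c_ku^k\ \text{ entire},
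$$
for arbitrarily large data in $E^{\sigma,s}\times E^{\sigma-1,s}$ with Fourier support in the closed first octant of $\R^d$. Here $\|g\|_{E^{\sigma,s}}=\|\langle\xi\rangle^\sigma2^{s|\xi|}\widehat g\|_{L^2}$. B.~Wang constructed global solutions in some $E^{\sigma,s_0}$ for $f=u^{1+\alpha}$, $\alpha\ge4/d$, under conditions on $\sigma$ and on the support. We show that such an $s_0$ exists for all data if and only if $d\ge2$, or $d=1$ and $9c_3=10c_2^2$. The solutions then scatter. In the remaining case a generic solution leaves every $E^{\sigma',s'}$ in finite time, and we find the critical rate of vanishing at zero frequency that prevents this. For all powers, and for the sinh-Gordon and sine-Gordon equations, we determine the sharp order of the loss $s-s_0$ in terms of the norm of the data.
\end{abstract}

\section{Introduction}

This paper is concerned with complex valued solutions of
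\begin{align}\label{NLKG}
\left\{\begin{array}{l}
\partial_t^2u+u-\Delta u+f(u)=0,\qquad (t,x)\in\R\times\R^d,\\
u(0)=u_0,\quad \partial_tu(0)=u_1,
\end{array}\right.
\end{align}
where $f(u)=\sum_{k\ge2}c_ku^k\not\equiv0$ is an entire function. The model cases are $f=\pm u^{1+\alpha}$ with $\alpha\in\mathbb N$, $f=\sinh u-u$ and $f=\sin u-u$.

Small data in Sobolev spaces give global solutions when $f(u)=O(|u|^{1+4/d})$; see Nakamura and Ozawa \cite{NO} and the references there. Quadratic terms were removed by the normal form of Shatah \cite{Sh}, and Schottdorf \cite{Sc} proved scattering for quadratic equations in $d\ge2$ without spatial decay of the data. In one dimension, Delort \cite{De} treated small localized real data. Ifrim and Tataru \cite{IT1,IT4} treated non-localized data for cubic flows with a conservative and defocusing structure, which the complex valued problem \eqref{NLKG} does not have.

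For Fourier support in the first octant, large rough data were studied for the Navier-Stokes, heat, nonlocal Schr\"odinger and damped equations in \cite{FGLW,CWW,CLW,CR}. The closest work to ours is that of Wang \cite{Wa}. He solved \eqref{NLKG} globally in some $E^{\sigma,s_0}$ for $f=u^{1+\alpha}$, assuming that $\alpha\ge4/d$, $\sigma\ge\max(d/2-2/\alpha,1/2)$ and, for $d\le6$, that the support avoids the origin. He also treated the sinh-Gordon equation for $d\ge2$. Nakanishi and Wang \cite{NW} later proved global well-posedness of very general equations on the Fourier half space. Their weights vary with time, so their result does not say whether a solution remains in one space $E^{\sigma,s_0}$. We answer this question for every $d$, $\sigma$ and $f$.

\subsection{Function spaces $E^{\sigma,s}$}

As in \cite{Wa}, we write $|\xi|=|\xi_1|+\dots+|\xi_d|$, $\R^d_I=[0,\infty)^d$, and
$$
\|g\|_{E^{\sigma,s}}=\|\langle\xi\rangle^\sigma2^{s|\xi|}\widehat g\|_{L^2},\qquad
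\|g\|_{H^{\sigma,s}_p}=\|\langle\nabla\rangle^\sigma2^{s|\nabla|}g\|_{L^p}.
$$
For $s<0$ the space $E^{\sigma,s}$ contains all the Sobolev spaces $H^{\sigma'}$. Let $E^{\sigma,s}_I$ be the subspace defined by ${\rm supp}\,\widehat g\subset\R^d_I$, and put $\E^{\sigma,s}=E_I^{\sigma,s}\times E_I^{\sigma-1,s}$.

Each datum in $\E^{\sigma,s}$ has a unique solution $u$ for all times if the weight may depend on the time interval (Lemma \ref{basic}). Any mild solution which is continuous in some $E_I^{\sigma',s'}$ coincides with it. We say that $u$ is \emph{global with finite loss} if there is $s_0<s$ such that, for every $\sigma'\in\R$ and $2+4/d\le p\le\infty$,
\begin{align}\label{G}
(u,\partial_tu)\in (C\cap L^\infty)(\R;\E^{\sigma',s_0}),\qquad u\in L^p(\R;H^{\sigma',s_0}_p),
\end{align}
and $u$ scatters in $\E^{\sigma',s_0}$ as $t\to\pm\infty$. Such a solution belongs to the resolution spaces of \cite{Wa}. We say that $u$ \emph{blows up in every weight} if for all $\sigma',s'\in\R$ there is $t>0$ with $u(t)\notin E^{\sigma',s'}$.

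\subsection{The critical index}

Put $\kappa_k=k-1$ for odd $k$, $\kappa_k=2(k-1)$ for even $k$, and
\begin{align}\label{index}
\kappa=\min\{\kappa_k:c_k\ne0\},\qquad \sigma_*=\frac d2-\frac2\kappa,\qquad q=\frac\kappa2+1 .
\end{align}
Define
\begin{align}\label{gamma}
\gamma=\binom{2q-1}{q}c_{2q-1}-\frac q2\,c_q^2\sum_{j=0}^q\binom qj^2\frac1{1-(q-2j)^2}.
\end{align}
If $q$ is odd, then $c_q=0$ and the second term is omitted. Up to a constant, $\gamma$ is the coefficient of order $\kappa$ in the frequency shift of the oscillator $u''+u+f(u)=0$. For $\kappa=2$ it is the classical quantity $(9c_3-10c_2^2)/3$. One has $\gamma\neq0$ in all the model cases (Lemma \ref{positive}). Notice that $\sigma_*<0$ only if $d=1$ and $\kappa=2$.

\subsection{Main results}

Throughout, $\sigma\in\R$ and $s\le0$ are arbitrary.

\begin{thm}\label{T1}
\begin{itemize}
\item[\rm(i)] Let $d\ge2$, or let $d=1$ and $9c_3=10c_2^2$. Then for every $(u_0,u_1)\in\E^{\sigma,s}$ the solution of \eqref{NLKG} is global with finite loss.
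\item[\rm(ii)] Let $d=1$ and $9c_3\ne10c_2^2$. Then for all data in a dense $G_\delta$ subset of $\E^{\sigma,s}$ the solution blows up in every weight.
\end{itemize}
\end{thm}

Let $\mathcal L(R)\in[0,\infty]$ be the infimum of those $b\ge0$ for which $\|(u_0,u_1)\|_{\E^{\sigma,s}}\le R$ implies $u(t)\in E^{\sigma,s-b}$ for all $t$. It does not depend on $s$, by Lemma \ref{basic}.

\begin{thm}\label{T2}
If $\sigma_*>0$, then \eqref{G} holds with $s_0=s-C(1+R)^{1/\sigma_*}$ for all data of norm at most $R$, where $C=C(d,f,\sigma)$. If $\gamma\ne0$, then
\begin{itemize}
\item[\rm(i)] for $\sigma_*>0$, one has $\mathcal L(R)\sim R^{1/\sigma_*}$ for all large $R$;
\item[\rm(ii)] for $\sigma_*=0$, $\mathcal L(R)$ is finite for small $R$ and infinite for large $R$;
\item[\rm(iii)] for $\sigma_*<0$, $\mathcal L(R)$ is infinite for every $R>0$.
\end{itemize}
\end{thm}

\begin{thm}\label{T3}
Let $d=1$ and
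$$
\Theta=\limsup_{\lambda\downarrow0}\lambda^{-1/2}\big(\|\widehat u_0\|_{L^2(0,\lambda)}+\|\widehat u_1\|_{L^2(0,\lambda)}\big).
$$
There is $\delta=\delta(f)>0$ such that every datum in $\E^{\sigma,s}$ with $\Theta<\delta$ has a solution which is global with finite loss. If $9c_3\ne10c_2^2$, some datum in $\E^{\sigma,s}$ with $\Theta<\infty$ has a solution which blows up in every weight.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(i)] Let $f=\pm u^{1+\alpha}$. The conclusion of \cite[Theorem 1.1]{Wa} holds for all $\sigma$, and with no gap at the origin, unless $(d,\alpha)=(1,1)$ or $(1,2)$. In those two cases it is false. The index $s_0$ can be chosen in terms of the norm alone except in these cases and for $(d,\alpha)=(1,4),(2,1),(2,2)$. For odd $\alpha$ the relevant index is $\sigma_*=d/2-1/\alpha$, which differs from the scaling index $d/2-2/\alpha$.
\item[(ii)] If the support avoids the origin, then $\Theta=0$. So under the low dimensional support condition of \cite{Wa} there is no restriction on $d$, $\sigma$ or $f$. This includes the one dimensional sinh-Gordon equation and the powers $\alpha<4/d$, left open in \cite[Remark 1.3(v)]{Wa}.
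\item[(iii)] Wang observed in \cite[Section 5]{Wa} that lowering $s$ makes a given datum small. Together with \cite{NO,Sc}, this observation already gives an $s_0$ depending on the datum for $f=O(|u|^{1+4/d})$, and for $f=u^2$ with $d\ge2$. It does not give the low powers in one dimension, the bound for $s_0$, or any of the negative results.
\item[(iv)] If $\gamma=0$, we do not claim that the upper bound in Theorem \ref{T2} is sharp.
\end{itemize}
\end{rem}

\subsection{Ideas in the proof of main results}

On the octant, $e^{-y|\nabla|}$ is a translation into the complex domain and commutes with the equation. It concentrates the data at frequencies $\lesssim\ep=1/y$. We use cubes of side $\ep$ in a frequency-uniform decomposition (cf.\ \cite{WH}) and keep track of the powers of $\ep$. Non-resonant interactions are estimated in the spaces $U^2$ and $V^2$, as in \cite{HHK,Sc}. The other interactions of low degree contain two waves with different velocities. For these we enlarge $U^2$ to a space $Z$ in which the bilinear $L^2$ estimate holds without logarithmic loss. That estimate is proved by an interaction Morawetz functional, following the idea of \cite{PV,IT1,IT4}.

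For the blow-up we show that a solution which stays in one weighted space is holomorphic in time as well as in space. It then obeys a bound that does not depend on its size. This step adapts the classical arguments for separately analytic functions (cf.\ \cite{Si}) and P\'olya's idea \cite{Po} for the growth of composite functions. We violate the bound with a term of order $\log(1/\ep)$ in the Poincar\'e series of a standing wave. The leading part of this term has no cancellation, because its small divisors are all positive on the octant.

\subsection{Notations and organization}

We normalize $g(x)=\int e^{ix\xi}\widehat g(\xi)d\xi$, so that $\widehat{gh}=\widehat g*\widehat h$. We write $\om(\xi)=\langle\xi\rangle$, also for the corresponding multiplier, $|\xi|_2$ for the Euclidean norm, $\tau_hg=g(\cdot+h)$ and $p_0=2+4/d$. The letters $\io,\io_j$ denote signs. The phase of a $k$-linear interaction is
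$$
\Phi=\io\,\om(\xi_1+\dots+\xi_k)-\io_1\om(\xi_1)-\dots-\io_k\om(\xi_k).
$$
A \emph{box of size $\ell$} is a product of closed intervals of lengths comparable to $\ell$. Implicit constants may depend on $d,f,\sigma$.

Section \ref{S2} introduces the function spaces and Section \ref{S3} contains the linear and bilinear estimates. Global existence is proved in Section \ref{S4} and blow-up in Section \ref{S5}. The appendices contain some elementary inequalities and the proof of the bilinear estimate.

\section{Function spaces $A_y$, $Z_\pm$ and $X_\pm$}\label{S2}

\subsection{Function spaces $A_y$}

Put $u_\io=\frac12(u-i\io\om^{-1}\partial_tu)$, $\bu=(u_+,u_-)$ and $\phi=\bu(0)$. Then $u=u_++u_-$ and $\|\phi\|_{E^{\sigma,s}}\sim\|(u_0,u_1)\|_{\E^{\sigma,s}}$. We identify the datum with $\phi$. Equation \eqref{NLKG} becomes
\begin{align}\label{int}
u_\io=e^{i\io t\om}\phi_\io+\frac{i\io}2\D_\io\om^{-1}f(u),\qquad \D_\io F=\int_0^te^{i\io(t-t')\om}F(t')dt'.
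\end{align}

For $y\in\R$ let $A_y$ be the space of $g$ with ${\rm supp}\,\widehat g\subset\R^d_I$ and $\|g\|_{A_y}=\|e^{-y|\xi|}\widehat g\|_{L^1}<\infty$. Since $|\xi|$ is additive on $\R^d_I$, this is a Banach algebra. We have $E_I^{\sigma,s}\subset A_y$ for $y>-s\ln2$. Each $g\in A_y$ defines a holomorphic function on
$$
\mathcal T_y=\{z\in\mathbb C^d:\Imm z_j>y\text{ for all }j\},
$$
bounded by $\|g\|_{A_y}$. For $h>y$ one has $e^{-h|\nabla|}g(x)=g(x+ih\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$.

The next lemma is an elementary form of the existence theory in \cite{NW}.

\begin{lemma}\label{basic}
There is $c>0$ such that, if $\|\phi\|_{A_y}<c/(1+T)$, then \eqref{int} has a solution in $C([-T,T];A_y)$ of norm at most $2\|\phi\|_{A_y}$, which is holomorphic in $\phi$. Every $\phi\in\bigcup_yA_y$ has a unique solution which is continuous in some $A_y$ on each bounded interval. The flow commutes with $e^{h|\nabla|}$ for $h\in\R$. The restriction of $\widehat\bu(t)$ to $\{|\xi|\le\lambda\}$ depends only on the restriction of $\widehat\phi$ to this set.
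\end{lemma}

\begin{proof}
The group $e^{it\om}$ is isometric on $A_y$. The map $f$ is holomorphic on $A_y$, Lipschitz on bounded sets and quadratic at $0$. So Picard iteration gives the first assertion, and Gronwall's inequality gives uniqueness. For any given $\phi$ we have $\|\phi\|_{A_y}\to0$ as $y\to\infty$, so $T$ is arbitrary. The last two assertions hold for each Picard iterate.
\end{proof}

Applying $2^{s|\nabla|}$, \emph{we assume from now on that $s=0$}.

\subsection{Function spaces $Z_\pm$}

We work on $J=[0,T)$ with $T<\infty$ and extend functions by zero. No constant in Sections \ref{S2}--\ref{S4} depends on $T$. Let $U^p_\io$ and $V^2_\io$ be the usual spaces of right continuous functions adapted to $e^{i\io t\om}$. Thus the atoms of $U^p_\io$ are $\sum_k1_{I_k}e^{i\io t\om}g_k$, with disjoint intervals $I_k$ and $\sum\|g_k\|_2^p=1$, and $\|u\|_{V^2_\io}$ is the $2$-variation of $e^{-i\io t\om}u$ in $L^2$. We use the following facts from \cite[Section 2]{HHK}.
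\begin{itemize}
\item[(a)] $U^2_\io\subset V^2_\io\subset U^p_\io\subset L^\infty_tL^2_x$ for $p>2$.
\item[(b)] For $F\in L^1(J;L^2)$, one has $\|\D_\io F\|_{U^2_\io}\lesssim\sup\{|\iint F\bar z|:\|z\|_{V^2_\io}\le1\}$. The same holds with $U^2_\io$ and $V^2_\io$ exchanged.
\item[(c)] The smooth projections $Q_{<\mu}$ and $Q_{\ge\mu}$ to $|\tau-\io\om(\xi)|\lesssim\mu$ and $|\tau-\io\om(\xi)|\gtrsim\mu$ are bounded on $V^2_\io$, and $\|Q_{\ge\mu}u\|_{L^2_{t,x}}\lesssim\mu^{-1/2}\|u\|_{V^2_\io}$.
\end{itemize}

For $u=e^{i\io t\om}g+\D_\io F$ with $g\in L^2$ and $F\in L^1(J;L^2)$, put
$$
[u]^2=\|u\|_{V^2_\io}^2+\sup_{h\in\R^d}\|F\,\tau_hu\|_{L^1(J\times\R^d)}<\infty .
$$
Let $Z_\io$ be the Banach space with norm
$$
\|u\|_{Z_\io}=\inf\Big\{\|u^0\|_{U^2_\io}+\sum_{j\ge1}[u^j]:\ u=\sum_{j\ge0}u^j\Big\}.
$$
Then $U^2_\io\subset Z_\io\subset V^2_\io$. Since $[K*u]\le\|K\|_1[u]$ and $[\tau_hu]=[u]$, translations and Fourier multipliers with integrable kernels are bounded on $Z_\io$.

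\subsection{Function spaces $X_\pm$}

Fix $\rho\in C_0^\infty((-1,1)^d)$ with $\sum_{n\in\mathbb Z^d}\rho(\xi-n)=1$. For $0<\ep\le1$ and $n\in\mathbb Z_+^d$, let $\square_n$ be the multiplier $\rho(\xi/\ep-n)$. Put
$$
\Gamma_n=\ep(n+[-1,1]^d)\cap\R^d_I,\qquad\om_n=\om(\ep n),\qquad w_n=(1+|n|)^N,
$$
where $N$ will be taken large in terms of $d$ and $f$. For functions with Fourier support in $\R^d_I$, define
\begin{gather*}
\|u\|_{X_\io}=\sum_nw_n\om_n^{1/2}\|\square_nu\|_{Z_\io},\qquad
\|u\|_{W_p}=\sum_nw_n\|\square_nu\|_{L^p_{t,x}},\\
\|g\|_*=\sum_nw_n\om_n^{1/2}\|\square_ng\|_2 .
\end{gather*}
We write $X=X_+\times X_-$ and often omit the signs. Clearly $\|e^{i\io t\om}g\|_{X_\io}\lesssim\|g\|_*$. For $g\in E_I^{\sigma,0}$,
\begin{align}\label{data}
\|e^{-|\nabla|/\ep}g\|_*\lesssim\sum_n(1+|n|)^{N+1+|\sigma|}e^{-|n|}\|g\|_{H^\sigma}\lesssim\|g\|_{H^\sigma}
\end{align}
uniformly in $\ep$. For fixed $\ep$, dominated convergence gives $\|e^{-y|\nabla|}g\|_*\to0$ as $y\to\infty$. H\"older's inequality and the submultiplicativity of $w_n$ give
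\begin{align}\label{holder}
\|u_1\cdots u_k\|_{W_p}\le C^k\prod_j\|u_j\|_{W_{p_j}},\qquad \frac1p=\sum_j\frac1{p_j}\le1 .
\end{align}

Suppose that a symbol $m$ satisfies $\ell^{|\alpha|}|\partial^\alpha m|\le M$ on a box of size $\ell$, for sufficiently many $\alpha$. Extending $m$ to a larger box and expanding it in a Fourier series, we obtain on the original box
\begin{align}\label{series}
m(\xi)=\sum_ja_je^{ih_j\xi},\qquad\sum_j|a_j|\lesssim M .
\end{align}
So a multilinear operator with symbol $m$ acts there as an absolutely convergent sum of products of translates. Let $\mathcal S_k$ be the class of smooth symbols on $(\R^d_I)^k$ which are bounded together with all their derivatives. By \eqref{series}, the estimate \eqref{holder} also holds for any fixed operator with symbol in $\mathcal S_k$.

\section{Strichartz and bilinear estimates}\label{S3}

\begin{lemma}\label{Str}
Let $u\in V^2_\io$ have Fourier support in a box of size $\ell\le1$ centered at $\zeta$. Then $\|u\|_{L^\infty_{t,x}}\lesssim\ell^{d/2}\|u\|_{V^2_\io}$ and, uniformly in $p_0\le p\le\infty$,
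$$
\|u\|_{L^p_{t,x}}\lesssim\ell^{\frac d2-\frac{d+2}p}\om(\zeta)^{1/2}\|u\|_{V^2_\io}.
$$
\end{lemma}

\begin{proof}
The first bound is Bernstein's inequality. For $p=p_0$, the second follows from $V^2\subset U^{p_0}$ and the estimate $\|e^{it\om}g\|_{L^{p_0}_{t,x}}\lesssim\|g\|_{H^{1/2}}$ of Strichartz \cite{St}. H\"older's inequality gives the other exponents.
\end{proof}

Together with (b), this yields for $p_0\le p<\infty$
\begin{align}\label{StrX}
\|u\|_{W_p}\lesssim\ep^{\frac d2-\frac{d+2}p}\|u\|_{X_\io},\qquad
\|\D_\io\om^{-1}F\|_{X_\io}\lesssim\ep^{\frac d2-\frac{d+2}p}\|F\|_{W_{p'}} .
\end{align}

\begin{lemma}[Non-resonant interactions]\label{nonres}
Fix $k\ge2$ with $2k\ge p_0$. Let $u_j\in V^2_{\io_j}$ have Fourier supports in boxes of size $\ell\le1$ contained in $\R^d_I$, with centers $|\zeta_1|\ge\dots\ge|\zeta_k|$. If $|\Phi|\ge\mu$ on the product of the boxes, then
$$
\|\D_\io(u_1\cdots u_k)\|_{U^2_\io}\lesssim\mu^{-1/2}\ell^{\frac{(k-1)d}2-1}\om(\zeta_1)\om(\zeta_2)^k\prod_j\|u_j\|_{V^2_{\io_j}} .
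$$
\end{lemma}

\begin{proof}
By (b), we test against $z\in V^2_\io$ with Fourier support in the sum of the boxes. Split each of the $k+1$ factors at modulation $c\mu$, with $c$ small. The term with only low modulations vanishes. In every other term, put one factor of high modulation in $L^2_{t,x}$ by (c), and the remaining $k$ factors in $L^{2k}_{t,x}$ by Lemma \ref{Str}. Only $u_1$ and $z$ can cost $\om(\zeta_1)^{1/2}$.
\end{proof}

\begin{lemma}[Transversal interactions]\label{trans}
Let $\Gamma,\Gamma'$ be boxes of size $\ell\le1$, and let $0<\nu\le1$. Suppose that for some $i$,
$$
|\io\,\partial_i\om(\xi)-\io'\partial_i\om(\eta)|\ge\nu\qquad(\xi\in\Gamma,\ \eta\in\Gamma').
$$
Put $B=\ell^{(d-1)/2}\nu^{-1/2}(1+\ell/\nu)^{C}$ with $C=C(d)$ large. Let $v\in Z_{\io'}$ have Fourier support in $\Gamma'$.
\begin{itemize}
\item[\rm(i)] If $u\in Z_\io$ has Fourier support in $\Gamma$, then $\|uv\|_{L^2_{t,x}}\lesssim B\|u\|_{Z_\io}\|v\|_{Z_{\io'}}$.
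\item[\rm(ii)] If $vG$ has Fourier support in $\Gamma$, then $\|\D_\io(vG)\|_{Z_\io}\lesssim B\|v\|_{Z_{\io'}}\|G\|_{L^2_{t,x}}$.
\end{itemize}
\end{lemma}

The proof is given in Appendix \ref{AB}.

\section{Global solutions of NLKG}\label{S4}

\subsection{Estimates for $u^k$}

Fix $k$. Suppose that, whenever the $u_j$ have Fourier supports in $\Gamma_{n_j}$ with $|n_1|\ge\dots\ge|n_k|$,
\begin{align}\label{cube}
\|\D_\io(u_1\cdots u_k)\|_{Z_\io}\lesssim M\,\om_{n_1}w_{n_2}\prod_j\|u_j\|_{Z_{\io_j}} .
\end{align}
The support of the product meets boundedly many $\Gamma_n$, and for these $w_n\sim w_{n_1}$ and $\om_n\sim\om_{n_1}$. Summing over the cubes, we get for general $u_j$
\begin{align}\label{summed}
\|\D_\io\om^{-1}(u_1\cdots u_k)\|_{X_\io}\lesssim M\prod_j\|u_j\|_{X_{\io_j}} .
\end{align}
By \eqref{series}, the product in \eqref{summed} may be replaced by an operator with symbol in $\mathcal S_k$.

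\begin{lemma}\label{even}
Let $k$ be even and $(d,k)\ne(1,2)$. If $N$ is large and $\ep$ is small, then \eqref{cube} holds with $M=\ep^{(k-1)d/2-1}$.
\end{lemma}

\begin{proof}
Note that $2k\ge p_0$. If $k=2$, then $|\Phi|\gtrsim\om_{n_2}^{-1}$ by Lemma \ref{phase}, and Lemma \ref{nonres} applies. Let $k\ge4$. Put $b_1=1/(4k)$, and take $\ep\ll b_2\ll b_1$ with $b_2=b_2(d,k)$.

{\it Case} 1. $\ep|n_1|\le b_1$. Then $\Phi$ is within $1/2$ of the odd integer $\io-\sum\io_j$. We apply Lemma \ref{nonres} with $\mu=1/2$.

{\it Case} 2. $\ep|n_1|>b_1$ and $\ep|n_2|\le b_2$. Let $i$ be the index of the largest coordinate of $n_1$. On the supports of $u_1$ and of the product we have $\partial_i\om\gtrsim b_1$. On the supports of $u_2,\dots,u_k$ we have $|\nabla\om|\lesssim b_2$. So Lemma \ref{trans} applies with $\nu\sim1$ and $B\sim\ep^{(d-1)/2}$. We use (ii) with $v=u_2$ and $G=(u_1u_3)u_4\cdots u_k$, then (i) for $u_1u_3$, and the $L^\infty$ bound for the other factors. The resulting constant is $\ep^{d-1+(k-3)d/2}=M$.

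{\it Case} 3. $\ep|n_2|>b_2$. Now $w_{n_2}\gtrsim(\om_{n_2}/\ep)^N$. It suffices to obtain a bound with constant $\om_{n_1}(\om_{n_2}/\ep)^C$, for some $C=C(d,k)$. If $k+1\ge p_0$, this follows from (b) and Lemma \ref{Str} with $p=k+1$.

Only $(d,k)=(1,4)$ remains. The frequencies of the product exceed those of $u_2$ by at least $\ep(n_1-3)\ge b_2/2$. Since $\om'\ge0$ and $\om''=\om^{-3}$ on $[0,\infty)$, Lemma \ref{trans}(ii) applies with $v=u_2$ and $\nu\sim\om_{n_2}^{-3}$, for all signs. We estimate $G=u_1u_3u_4$ in $L^2_{t,x}$ by placing each factor in $L^6_{t,x}$.
\end{proof}

\begin{prop}\label{power}
Let $\sigma_*\ge0$. There are $N$ and $\ep_0>0$ such that, for $\ep\le\ep_0$ and all $k$ with $c_k\ne0$,
$$
\|\D_\io\om^{-1}(u_1\cdots u_k)\|_{X_\io}\le C^k\ep^{(k-1)\sigma_*}\prod_j\|u_j\|_{X_{\io_j}} .
$$
\end{prop}

\begin{proof}
If $k-1\ge\kappa$, then $k+1\ge p_0$. Estimates \eqref{holder} and \eqref{StrX} with $p=k+1$ give the factor $C^k\ep^{(k-1)d/2-2}$, and this exponent is at least $(k-1)\sigma_*$. The finitely many other $k$ are even and satisfy $2(k-1)\ge\kappa\ge4/d$. For them Lemma \ref{even} gives the exponent $(k-1)d/2-1\ge(k-1)\sigma_*$.
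\end{proof}

\subsection{Estimates for cubic terms in 1D}\label{S42}

Let $d=1$. We fix $N\ge4$ large and $\ep\le10^{-4}$ small, so that Lemma \ref{even} holds for $k=4$. Constants in this subsection may depend on $\ep$.

\begin{lemma}\label{cubicloc}
Let $0<\lambda\le1$. Suppose that $u_j$ has Fourier support in $[a_j,a_j+\lambda/100]$, where $a_1\ge a_2\ge a_3\ge0$ and $a_1\ge\lambda/10$. Then, for all signs,
$$
\|\D_\io(u_1u_2u_3)\|_{Z_\io}\lesssim\lambda^{-1}\om(a_1)\om(a_2)^4\prod_j\|u_j\|_{Z_{\io_j}} .
$$
\end{lemma}

\begin{proof}
Suppose first that $a_2\le\lambda/100$. The velocities of $u_1$ and of the product differ from those of $u_2$ and $u_3$ by at least $\om'(\lambda/10)-\om'(\lambda/50)\gtrsim\lambda$. Apply Lemma \ref{trans}(ii) with $v=u_2$ and $G=u_1u_3$, and then Lemma \ref{trans}(i), both with $B\sim\lambda^{-1/2}$. If $a_2>\lambda/100$, then $|\Phi|\gtrsim\lambda^2\om(a_2)^{-1}$ by Lemma \ref{phase}, and Lemma \ref{nonres} applies.
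\end{proof}

Let $\chi\in C_0^\infty(\{|\xi|<2\})$ be equal to $1$ for $|\xi|\le1$. For dyadic $\lambda$, let $P_{\le\lambda}$ be the multiplier $\chi(\xi/\lambda)$, and put $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$. Frequencies only add up on $[0,\infty)$. Hence, for any multilinear multiplier $\mathcal M$,
\begin{align}\label{causal}
P_{\le\lambda}\mathcal M(v_1,v_2,\dots)=P_{\le\lambda}\mathcal M(P_{\le2\lambda}v_1,v_2,\dots),
\end{align}
and likewise in each of the other entries. To any norm $\|\cdot\|_Y$ we associate
$$
\|v\|_{Y^\flat}=\|v\|_Y+\sup_{\lambda\le1}\lambda^{-1/2}\|P_{\le\lambda}v\|_Y .
$$
By \eqref{causal}, each multilinear estimate among our norms implies the same estimate among the corresponding $\flat$ norms.

\begin{prop}\label{cubic}
Let $\mathcal M$ have symbol $m\in\mathcal S_3$. Then
$$
\|\D_\io\om^{-1}\mathcal M(v_1,v_2,v_3)\|_{X_\io^\flat}\lesssim\prod_j\|v_j\|_{X^\flat_{\io_j}} .
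$$
The same estimate holds without $\flat$ if $\io_1+\io_2+\io_3\ne\io$, or if $m(0)=0$ and $\nabla m(0)=0$.
\end{prop}

\begin{proof}
Put $\lambda_0=1/16$ and split the output by $1=(1-P_{\le\lambda_0})+P_{\le\lambda_0}$. In the first part the highest input frequency is at least $\lambda_0/3$. So Lemma \ref{cubicloc} with $\lambda=\lambda_0$ gives \eqref{cube}, and this part is bounded in $X$.

In the second part we may assume, by \eqref{causal}, that all inputs have frequencies at most $1/4$. For such frequencies the norms of $X$ and $Z$ are equivalent. If $\sum\io_j\ne\io$, then $|\Phi|\ge1$, and Lemma \ref{nonres} applies.

Let $\sum\io_j=\io$, and consider $P_\lambda\mathcal M$ for $\lambda\le\lambda_0$. Replace each $v_j$ by $P_{\le2\lambda}v_j$, and cut it smoothly into boundedly many pieces with supports of length $\lambda/100$. A triple of pieces contributes only if $a_1\ge\lambda/10$. Lemma \ref{cubicloc} and \eqref{series} give
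$$
\|P_\lambda\D_\io\om^{-1}\mathcal M(v_1,v_2,v_3)\|_X\lesssim\lambda^{-1}\big(|m(0)|+\lambda|\nabla m(0)|+\lambda^2\big)\prod_j\|P_{\le2\lambda}v_j\|_X .
$$
If $m$ vanishes to second order, this is summable over $\lambda\le\lambda_0$. In general it is $\lesssim\lambda^{1/2}\prod\|v_j\|_{X^\flat}$, and summation gives the bound in $X^\flat$.
\end{proof}

\subsection{Proof of global existence}\label{S43}

We prove Theorem \ref{T1}(i) and the existence statements of Theorems \ref{T2} and \ref{T3}. It suffices to find $y$ such that $\widetilde\bu=e^{-y|\nabla|}\bu$ satisfies
\begin{align}\label{goal}
\sum_n\|\square_n\widetilde\bu\|_{L^{p_0}_{t,x}\cap L^\infty_tL^2_x}<\infty,\qquad e^{-i\io t\om}\widetilde u_\io(t)\ \text{converges in $L^2$ as }t\to\pm\infty .
\end{align}
Indeed, $\widetilde\bu$ is then continuous in $L^2$ by \eqref{int}. By Bernstein's inequality and \eqref{series}, one more factor $e^{-|\nabla|}$ gives \eqref{G} and scattering for all $\sigma'$ and $p$, with $s_0=-(y+1)/\ln2$. By time reversal we only consider $t\ge0$. Recall that $\widetilde\bu$ is the solution with datum $\widetilde\phi=e^{-y|\nabla|}\phi$.

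{\it Step} 1. Let $\sigma_*\ge0$, which includes all $d\ge2$. By Proposition \ref{power}, there is $\delta>0$ such that \eqref{int} is a contraction on a ball of radius $C\|\widetilde\phi\|_*$ in $X$ whenever
\begin{align}\label{small}
\ep\le\ep_0,\qquad\ep^{\sigma_*}\|\widetilde\phi\|_*\le\delta .
\end{align}
The fixed point lies in $C(J;A_0)$, so it equals $\widetilde\bu$. The bound is uniform in $T$, and functions of finite $2$-variation have limits. This gives \eqref{goal}.

If $\sigma_*>0$, then \eqref{data} shows that \eqref{small} holds for $y=1/\ep=C(1+R)^{1/\sigma_*}$. If $\sigma_*=0$, take $\ep=\ep_0$. Then \eqref{small} holds for $y$ large depending on $\phi$, and for $y=1/\ep_0$ when $R$ is small.

{\it Step} 2. Let $d=1$ and $9c_3=10c_2^2$. Fix $N$ and $\ep$ as in Section \ref{S42}, and drop the tildes. Following \cite{Sh}, put
\begin{align}\label{NF}
v_\io=u_\io-\mathcal B_\io(\bu,\bu),\qquad\mathcal B_\io(\bu,\bu)=\sum_{\io_1,\io_2}\mathcal B_{\io\io_1\io_2}(u_{\io_1},u_{\io_2}),
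\end{align}
where $\mathcal B_{\io\io_1\io_2}$ has symbol $-\io c_2/(2\om(\xi_1+\xi_2)\Phi)$. A direct computation gives
\begin{align}\label{veq}
(\partial_t-i\io\om)v_\io=\om^{-1}\mathcal N_\io,\qquad
\mathcal N_\io=\frac{i\io}2\Big(f(u)-c_2u^2+c_2\sum_{\io_1}\mathcal C_{\io\io_1}(u_{\io_1},f(u))\Big).
\end{align}
Here $\mathcal C_{\io\io_1}$ has symbol $\sum_{\io_2}\io_2/(\om(\xi_2)\Phi)$. By Lemma \ref{phase}, all these symbols belong to $\mathcal S_2$. They are also smooth and even near the origin of $\R^2$.

At the origin the symbol of $\mathcal C_{\io\io_1}$ equals $-2$ if $\io_1=\io$, and $2/3$ if $\io_1=-\io$. Thus at zero frequency the cubic part of $\mathcal N_\io$ is
$$
\frac{i\io}2\Big(c_3u^3+c_2^2\big(-2u_\io+\tfrac23u_{-\io}\big)u^2\Big).
$$
Collect all cubic terms with inputs $(u_\io,u_\io,u_{-\io})$ into one operator. Its symbol $m$ satisfies
$$
m(0)=\frac{i\io}{2}\Big(3c_3-\frac{10}3c_2^2\Big)=0,\qquad\nabla m(0)=0 .
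$$

Substitute $\bu=\bv+\mathcal B(\bu,\bu)$ repeatedly in the cubic and quartic terms. This gives
$$
\mathcal N=\mathcal N_3(\bv)+\mathcal N_4(\bv)+\mathcal R(\bv,\bu).
$$
The term $\mathcal N_3$ is the cubic part just described, and $\mathcal N_4$ is a finite sum of operators with symbols in $\mathcal S_4$. The remainder $\mathcal R$ consists of finitely many terms of degree at least five with symbols in the classes $\mathcal S_k$, and of the terms of degree at least five in \eqref{veq}. Put
$$
\|u\|_S=\sum_nw_n\|\square_nu\|_{L^6_{t,x}\cap L^\infty_tL^2_x},
$$
so that $\|u\|_{W_6}+\|u\|_{W_\infty}\lesssim\|u\|_S\lesssim\|u\|_X$. We have the following multilinear bounds.
\begin{itemize}
\item $\mathcal B$ is bounded for the norm of $S$ and for $\|\cdot\|_*$, by the proof of \eqref{holder}.
\item $\D\om^{-1}\mathcal N_3$ and $\D\om^{-1}\mathcal N_4$ are bounded on $X$, by Proposition \ref{cubic} and Lemma \ref{even}.
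\item Each term of $\D\om^{-1}\mathcal R$ is bounded from $S$ to $X$. For this, put five factors in $W_6$ and the rest in $W_\infty$, and use \eqref{StrX} with $p=6$. The constants are summable because $f$ is entire.
\end{itemize}

Let $\bu^{(l)}$ and $\bv^{(l)}$ be the coefficients of $a^l$ in the solution with datum $a\phi$, and put
$$
x_l=\sum_{j\le l}\big(\|\bv^{(j)}\|_X+\|\bu^{(j)}\|_S\big),\qquad x_0=0 .
$$
Comparing coefficients in \eqref{NF} and \eqref{veq}, we obtain $x_l\le C\|\phi\|_*+Cx_{l-1}^2$, provided that $\|\phi\|_*\le1$ and $x_{l-1}\le1$. For $y$ large, $\|\phi\|_*$ is small, and so $x_l\le2C\|\phi\|_*$ for all $l$. By Lemma \ref{basic}, the series $\sum\bu^{(l)}$ converges to $\bu$. Hence $\|\bv\|_X+\|\bu\|_S\lesssim\|\phi\|_*$ uniformly in $T$.

It follows that $e^{-i\io t\om}v_\io$ converges in $\|\cdot\|_*$. A free $L^2$ wave with bounded frequencies tends to zero in $L^\infty$, so $\sum w_n\|\square_n\bv(t)\|_\infty\to0$. By \eqref{NF} and smallness, the same is true of $\bu$. Therefore $\|\mathcal B(\bu,\bu)(t)\|_2\to0$, and \eqref{goal} follows. This proves Theorem \ref{T1}(i).

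{\it Step} 3. Let $d=1$ and let $f$ be arbitrary. Repeat Step 2 with all the norms replaced by their $\flat$ versions. The first estimate of Proposition \ref{cubic} needs no condition on $m(0)$. Moreover,
$$
\limsup_{y\to\infty}\|e^{-y|\nabla|}\phi\|_{*^\flat}\lesssim\Theta,
$$
because the part of the supremum with $\lambda\ge\lambda_1$ tends to zero for each fixed $\lambda_1>0$. So the required smallness holds if $\Theta<\delta$. This proves the first part of Theorem \ref{T3}. \qed

\section{Blow-up and the sharp loss}\label{S5}

\subsection{A universal bound}

The point of the next lemma is that no bound on $\|u(t)\|_{A_Y}$ is assumed.

\begin{lemma}\label{universal}
There are $\Lambda_0$ and $C_*$, depending only on $d$ and $f$, with the following property. Let $\Lambda\ge\Lambda_0$, $Y\ge1$, $T=e^\Lambda$ and $\|\phi\|_{A_{\Lambda Y}}<e^{-6\Lambda}$. If $u(t)\in A_Y$ for all real $t$ with $|t-T|\le\Lambda$, then $|u(T,z)|\le C_*$ on $\mathcal T_{12Y}$.
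\end{lemma}

\begin{proof}
{\it Step} 1. Lemma \ref{basic} gives $\|\bu(T)\|_{A_{\Lambda Y}}\le2e^{-6\Lambda}$. We now solve the equation for complex $t$ in the disc $|t-T|<\Lambda$, integrating along radii and using the norm $\sup_t\|\bu(t)\|_{A_{\Lambda Y+|t-T|}}$. Let $t'$ lie on the segment $[T,t]$. Since $\om(\xi)\le1+|\xi|$, the operator $e^{\pm i(t-t')\om}$ maps $A_{\Lambda Y+|t'-T|}$ to $A_{\Lambda Y+|t-T|}$ with norm at most $e^\Lambda$. Hence Picard iteration converges in the ball of radius $4e^{-5\Lambda}$. So $u$ extends to a holomorphic $A_{2\Lambda Y}$-valued function on the disc, with
\begin{align}\label{crude}
\|u(t)\|_{A_{2\Lambda Y}}\le e^{-4\Lambda}.
\end{align}

{\it Step} 2. The functions
$$
h_j(t)=\frac1j\log\int_{j-1\le|\xi|<j}|\widehat u(t,\xi)|\,d\xi,\qquad j\ge1,
$$
are subharmonic on the disc, or identically $-\infty$. They are at most $2\Lambda Y$ by \eqref{crude}. On the real diameter, the hypothesis gives $\limsup h_j\le Y$. In either half disc, the semicircle has harmonic measure at most $4/\Lambda$ from any point with $|t-T|\le2$. By Fatou's lemma, $\limsup h_j\le9Y$ for $|t-T|\le2$. Hartogs' lemma \cite[Theorem 1.6.13]{Ho} makes this bound uniform on compact subsets, so $h_j\le10Y$ on $|t-T|\le1$ for all large $j$. Consequently $u$ is bounded and holomorphic on $\{|t-T|<1\}\times\mathcal T_{11Y}$. By analytic continuation it solves \eqref{NLKG} there.

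{\it Step} 3. For $0\le r\le1/2$ put
$$
D_r=\{|t-T|<1-r\}\times\mathcal T_{(11+r)Y},\qquad M(r)=\sup_{D_r}|u|<\infty .
$$
Let $\delta>0$ and $r+2\delta\le1/2$. The equation and Cauchy's estimates give
$$
|f(u)|<K:=1+C\delta^{-2}M(r)\quad\text{on }D_{r+\delta}.
$$
Let $\Omega$ be the component of $\{|f|<K\}$ that contains $0$. It is simply connected by the maximum principle, and it contains a disc $\{|w|<r_0\}$ with $r_0=r_0(f)$. Fix $k\ge2$ with $c_k\ne0$. Since $\max_{|w|=x}|f(w)|\ge|c_k|x^k$, the set $\Omega$ omits a point of modulus $\lesssim K^{1/2}$. Let $\psi$ map the unit disc conformally onto $\Omega$, with $\psi(0)=0$. Koebe's one-quarter and growth theorems give
\begin{align}\label{koebe}
|\psi(w)|\lesssim K^{1/2}(1-|w|)^{-2}.
\end{align}

For $(t,z)\in D_{r+\delta}$, consider $g(\zeta)=u(t,z+\zeta\mathbf 1)$ on $\Imm\zeta\ge0$. By \eqref{crude}, $|g|\le e^{-4\Lambda}$ for $\Imm\zeta\ge2\Lambda Y$. In particular $g$ takes its values in $\Omega$. On the line $\Imm\zeta=2\Lambda Y$, Schwarz's lemma gives $|\psi^{-1}\circ g|\le e^{-4\Lambda}/r_0\le e^{-2\Lambda}$. Since $|\psi^{-1}\circ g|<1$ everywhere, the three lines theorem yields $|\psi^{-1}(g(i\delta Y))|\le e^{-\delta}$. By \eqref{koebe},
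$$
M(r+2\delta)\le C\delta^{-3}(1+M(r))^{1/2}.
$$
Thus the bounded sequence $m_j=1+M(2^{-j-1})$ satisfies $m_j\le C8^jm_{j+1}^{1/2}$. Iteration gives $m_0\le\prod_{j\ge0}(C8^j)^{2^{-j}}=:C_*$.
\end{proof}

\subsection{A resonant series}

Let $\ep$ be small. Put $\beta=\ep^{2/\kappa}$, so that $\beta\ge\ep$, and
$$
\widehat\varphi=\ep^{-d}1_{[\ep,2\ep]^d},\qquad U_1=\beta(e^{it\om}+e^{-it\om})\varphi .
$$
For $l\le n\le\ep^{-1/4}$, let $\Sigma_l$ be the set of points
$$
(\tau,\xi)=\sum_{j=1}^l(\io_j\om(\xi_j),\xi_j),\qquad\xi_j\in[\ep,2\ep]^d .
$$
The integer nearest to $\tau$ is $m=\sum\io_j$, and $|\tau-m|\le\frac12\sum|\xi_j|_2^2\le2dl\ep^2$. Write $\mathfrak d=\om(\xi)^2-\tau^2$. On $\Sigma_l$, for $l\ge2$, we have
\begin{align}\label{div}
\mathfrak d=1-m^2+O(n^2\ep^2)\ \ \text{if }|m|\ne1,\qquad\ep^2\le\mathfrak d\le8dl^2\ep^2\ \ \text{if }|m|=1 .
\end{align}
Indeed, for $|m|=1$ one has $\mathfrak d=|\xi|_2^2-2m(\tau-m)-(\tau-m)^2$. The lower bound then follows from $|\xi|_2^2-\sum|\xi_j|_2^2\ge dl(l-1)\ep^2$.

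Consider polynomials $V=\sum_{l=1}^na^lV_l$ modulo $a^{n+1}$, where the space-time Fourier transform of $V_l$ is a finite measure on $\Sigma_l$. Let $\|V_l\|$ be its total variation. For each $a>0$, the norm $\|V\|_a=\sum a^l\|V_l\|$ is submultiplicative. Let $\mathcal G$ be division by $\mathfrak d$, acting on degrees $l\ge2$. The equation
$$
U=aU_1-\mathcal Gf(U)
$$
determines $U_2,\dots,U_n$ recursively, and $U$ solves the differential equation in \eqref{NLKG} modulo $a^{n+1}$.

\begin{lemma}\label{large}
Let $\gamma\ne0$. There is $K=K(d,f)$ such that, for all small $\ep$, some $n$ with $2\le n\le\ep^{-1/4}$ satisfies $K^n|U_n(0,0)|\gtrsim\beta^{-1}$.
\end{lemma}

\begin{proof}
{\it Step} 1. Let $\Pi_\pm$ be the restriction to $m=\pm1$. Put $\Pi=\Pi_++\Pi_-$, $P_\pm=\Pi_\pm U$, $P=\Pi U$ and $Q=U-P$. Let $\mathcal G_0$ be division by $1-m^2$ on the set $|m|\ne1$. By \eqref{div}, the operators $\mathcal G\Pi$, $\mathcal G(1-\Pi)$ and $(\mathcal G-\mathcal G_0)(1-\Pi)$ have norms $O(\ep^{-2})$, $O(1)$ and $O(\beta)$, respectively. By \eqref{index}, we have $f(w)=c_qw^q+O(w^{q+1})$, and the odd part of $f$ is $c_{2q-1}w^{2q-1}+O(w^{2q+1})$. Note that $2q-1=\kappa+1$.

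Suppose that $0<a\le1$ and $\|U\|_a\le4a\beta$. Then $\|Q\|_a\lesssim(a\beta)^q$. The even powers of $P$ contain only even $m$. Hence, with errors measured in $\|\cdot\|_a$,
\begin{align*}
Q&=-c_q\mathcal G_0P^q+O(\beta(a\beta)^q),\\
\Pi_\pm f(U)&=\Pi_\pm\big(c_{2q-1}P^{2q-1}+qc_qP^{q-1}Q\big)+O((a\beta)^{2q}).
\end{align*}
Insert the first formula into the second and expand $P=P_++P_-$. Using $\binom{q-1}{j-1}=\frac jq\binom qj$ and the symmetry $j\mapsto q-j$, we find
\begin{align}\label{resonant}
\Pi_\pm f(U)=\gamma(P_+P_-)^{\kappa/2}P_\pm+O(\beta(a\beta)^{\kappa+1}).
\end{align}
Since $\ep^{-2}\beta^\kappa=1$, it follows that $\|U-aU_1\|_a\lesssim a^2\beta$. Also $\|U_1\|=2\beta$. By continuity in $a$, there is $a_0=a_0(d,f)\in(0,1)$ such that $\|U\|_a\le3a\beta$ for $a\le a_0$.

Define $V=V_++V_-$ by
$$
V_\pm=a\Pi_\pm U_1-\gamma\,\mathcal G\big((V_+V_-)^{\kappa/2}V_\pm\big).
$$
The same argument bounds $V$. By \eqref{resonant}, $\|P-V\|_a\lesssim a^\kappa\|P-V\|_a+\beta^2$. After decreasing $a_0$, we obtain
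\begin{align}\label{approx}
\|U-V\|_{a_0}\lesssim\beta^2 .
\end{align}

{\it Step} 2. Only the degrees $l=1+j\kappa$ occur in $V_\pm$. The divisors in its definition are positive by \eqref{div}. So the coefficient of degree $1+j\kappa$ in $V_\pm$ is $\beta(-\gamma)^j$ times a function whose Fourier transform is a positive measure. Let $v_j$ be the smaller of the masses of these two measures. Then $v_0=1$ and
$$
v_j\ge\frac1{8d(1+j\kappa)^2}\sum_{j_0+\dots+j_\kappa=j-1}v_{j_0}\cdots v_{j_\kappa}.
$$
Since $\kappa\ge2$, the sum has at least $j^2/2$ terms. By induction, $v_j\ge c^j$ with $c=1/(16d(\kappa+1)^2)$. Put $b=\min(1,c|\gamma|)$. For $n\equiv1\pmod\kappa$, estimate \eqref{approx} now gives
$$
|U_n(0,0)|\ge\beta b^n-C\beta^2a_0^{-n}.
$$
Take the largest such $n$ with $(ba_0)^n\ge\beta^{1/2}$. Then $n\sim\log(1/\ep)$, $|U_n(0,0)|\ge\beta b^n/2$ and $(ba_0)^{-4n}\gtrsim\beta^{-2}$. The lemma follows with $K=b^{-1}(ba_0)^{-4}$.
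\end{proof}

\begin{prop}\label{blow}
Let $\gamma\ne0$ and let $\ep$ be small in terms of $d$ and $f$. Let $\psi$ be a datum in $H^\sigma$ with Fourier support in $\R^d_I\cap\{|\xi|\ge2\sqrt\ep\}$. Then there is a datum $\phi$ with
$$
{\rm supp}\,\widehat\phi\subset\R^d_I\cap\{\ep\le|\xi|\le\sqrt\ep\},\qquad\|\phi\|_2\le C(d,f)\,\ep^{-\sigma_*},
$$
and with the following property. For every datum in a neighborhood of $\phi+\psi$ in $E_I^{\sigma,0}\times E_I^{\sigma,0}$, there is $t>0$ with $u(t)\notin A_{1/\ep}$.
\end{prop}

\begin{proof}
Take $n$ and $K$ from Lemma \ref{large}. We first show that $\|U_l(t)\|_2+\|\partial_tU_l(t)\|_2\to0$ as $t\to-\infty$, for $2\le l\le n$. The spatial Fourier transforms of these functions are finite sums of integrals
$$
\int e^{it\sum\io_j\om(\xi_j)}\,b(\xi_1,\dots,\xi_l)\,d\xi_1\cdots d\xi_{l-1},\qquad\xi_l=\xi-\xi_1-\dots-\xi_{l-1},
$$
where $b$ is bounded and supported in $[\ep,2\ep]^{dl}$. The gradient of the phase in $\xi_1$ can vanish only on the null set $\{\xi_1=\xi_l\}$. So the phase pushes Lebesgue measure forward to an absolutely continuous measure. The Riemann-Lebesgue lemma and dominated convergence prove the claim.

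Put $Y=7/\ep$, $h=13Y$ and $T=e^\Lambda$. Let $\mathbf U_l$ be the pair of half waves of $U_l$, and set
$$
\phi^a=e^{h|\nabla|}\sum_{l=1}^na^l\,\mathbf U_l(-T),\qquad a\in\mathbb C .
$$
The Fourier support of $\phi^a$ lies in $\{\ep\le|\xi|\le2dn\ep\}$, and $2dn\ep\le\sqrt\ep$. Let $|a|\le K$ and let $\Lambda$ be large. The terms with $l\ge2$ are then negligible, and $e^{h|\xi|}\lesssim1$ on $[\ep,2\ep]^d$. Hence $\|\phi^a\|_2\lesssim\beta\ep^{-d/2}=\ep^{-\sigma_*}$. Because of the gap at the origin, a sufficiently large $\Lambda\ge\Lambda_0$ also gives
\begin{align}\label{open}
\|\phi^a+\psi\|_{A_{\Lambda Y}}\le e^{-7\Lambda+\ep}\|\phi^a+\psi\|_{A_1}<e^{-6\Lambda}.
\end{align}

Fix this $\Lambda$. Let $\chi\in C_0^\infty(\{|\xi|<2\})$ equal $1$ for $|\xi|\le1$, and consider the following function of the datum:
$$
\mathcal F=\int\chi(\xi/\sqrt\ep)\,e^{-h|\xi|}\,\widehat u(T,\xi)\,d\xi .
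$$
By Lemma \ref{basic}, $\mathcal F$ is continuous, and $\mathcal F(\phi^a+\psi)=\mathcal F(\phi^a)$ is an entire function of $a$. For the datum $\phi^a$, the first $n$ Taylor coefficients of $e^{-h|\nabla|}u(t)$ are the functions $U_l(t-T)$. Indeed, they solve the same linear equations with the same initial values. So the coefficient of $a^n$ in $\mathcal F(\phi^a)$ is $U_n(0,0)$. By Cauchy's inequality and Lemma \ref{large}, some $a$ with $|a|=K$ satisfies $|\mathcal F(\phi^a+\psi)|\gtrsim\beta^{-1}$. Put $\phi=\phi^a$.

This lower bound and \eqref{open} persist in a neighborhood of $\phi+\psi$. Suppose that a datum in this neighborhood had $u(t)\in A_{1/\ep}\subset A_Y$ for all $t>0$. Lemma \ref{universal} would give
$$
|\mathcal F|\lesssim\sup_x|u(T,x+ih\mathbf 1)|\le C_* .
$$
For small $\ep$ this is a contradiction.
\end{proof}

\subsection{Completion of the proofs}

{\it Theorem \ref{T2}.} The upper bounds were proved in Section \ref{S43}. Apply Proposition \ref{blow} with $\psi=0$. We have $\|\phi\|_{H^\sigma}\sim\|\phi\|_2$, and $E_I^{\sigma,-b}\subset A_{1/\ep}$ for $b\le1/\ep$. Therefore
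$$
\mathcal L(C\ep^{-\sigma_*})\ge1/\ep\qquad\text{for all small }\ep .
$$
Since $\mathcal L$ is nondecreasing, this gives the lower bounds in (i), (ii) and (iii).

{\it Theorem \ref{T1}(ii).} Here $\kappa=2$, $\gamma\ne0$ and $\sigma_*=-1/2$. Let $\mathcal O_j$ be the interior of the set of data for which $u(t)\notin A_j$ at some $t>0$. The data whose Fourier support avoids the origin are dense. By Proposition \ref{blow}, each of them is within $C\ep^{1/2}$ of $\mathcal O_j$ for all small $\ep$. So $\mathcal O_j$ is open and dense, and $\bigcap_j\mathcal O_j$ is a dense $G_\delta$ by Baire's theorem. Every $E_I^{\sigma',s'}$ is contained in some $A_j$, which proves the assertion.

{\it Theorem \ref{T3}.} It remains to construct the counterexample. Apply Proposition \ref{blow} inductively, with $\psi=\phi^1+\dots+\phi^{j-1}$ and $2\sqrt{\ep_j}\le\ep_{j-1}$. This gives $\phi^j$ and a ball of radius $r_j$ about $\phi^1+\dots+\phi^j$ on which solutions leave $A_{1/\ep_j}$. Choose $\ep_j$ so small that $\|\phi^j\|_{H^\sigma}\le2^{-j}\min_{i<j}r_i$. Then $\phi=\sum_j\phi^j$ lies in all these balls, so its solution blows up in every weight. Finally,
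$$
\|\widehat\phi\|_{L^2(0,\lambda)}\lesssim\sum_{\ep_j\le\lambda}\ep_j^{1/2}\lesssim\lambda^{1/2},
$$
and hence $\Theta<\infty$. \qed

\appendix
\section{Elementary inequalities}

\begin{lemma}\label{phase}
The following bounds hold for all signs.
\begin{itemize}
\item[\rm(i)] If $k=2$ and $\xi_1,\xi_2\in\R^d_I$, then $|\Phi|\ge1/(2\min_j\om(\xi_j))$. If moreover $d=1$, then $|\partial^\alpha\Phi|\lesssim_\alpha|\Phi|$.
\item[\rm(ii)] If $k=3$, $d=1$ and $\xi_1\ge\xi_2\ge\xi_3\ge0$, then $|\Phi|\gtrsim\min(\xi_2,1)^2/\om(\xi_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $\io=+$. On the octant, $\om(\sum\xi_j)\ge\max\om(\xi_j)$.

(i) If some $\io_j=-$, then $\Phi\ge1$ and all derivatives of $\Phi$ are bounded. Otherwise $-\Phi\ge\om(\xi_j)-|\xi_j|_2\ge1/(2\om(\xi_j))$ for $j=1,2$. For $d=1$ we can then write $-\Phi=g(\xi_1)+g(\xi_2)-g(\xi_1+\xi_2)$ with $g(\xi)=\om(\xi)-\xi$. All derivatives of $g$ are $O(1/\om)$ on $[0,\infty)$.

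(ii) If at least two of the $\io_j$ are negative, then $\Phi\ge2$. If none is negative, we use the subadditivity of $\om$ and (i). Suppose that exactly one is negative. Let $c$ be the corresponding frequency and let $a\ge b$ be the other two. Then
$$
\Phi=\om(a+b+c)-\om(a)-\om(b)+\om(c)=\int_{-c}^b\int_0^{a+c}\om(r+r')^{-3}\,dr'dr .
$$
Both $a+c$ and $\max(b,c)$ are at least $\xi_2$. So the domain of integration contains a square of side $\min(\xi_2,1)$ inside $[-1,1]^2$.
\end{proof}

\begin{lemma}\label{positive}
One has $\gamma\ne0$ if $f$ is a monomial, and also if $c_2=0$ and $c_3\ne0$.
\end{lemma}

\begin{proof}
Only even monomials need an argument. Let $q$ be even. Since $\sum_{m\ {\rm even}}e^{im\theta}/(1-m^2)=\frac\pi2|\sin\theta|$, the sum in \eqref{gamma} equals
$$
\frac1{8\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}|\sin(\theta-\theta')|\,(2\cos\theta)^q(2\cos\theta')^q\,d\theta\,d\theta'>0 .\qedhere
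$$
\end{proof}

\section{Proof of Lemma \ref{trans}}\label{AB}

{\it Proof of} (i). We may take $i=1$. Enlarge $\Gamma$ and $\Gamma'$ by $c\min(\ell,\nu)$. Since $\nabla\om$ is Lipschitz, the velocities still differ by $\nu/2$. There are multipliers, supported in the enlarged boxes and equal to $1$ on the original ones, whose kernels have $L^1$ norm $\lesssim(1+\ell/\nu)^C$. We apply them to the terms in the decompositions of $u$ and $v$. An estimate for free waves extends to $U^2$ atoms by summing its square over the time intervals of the atom. It therefore suffices to prove that $\|uv\|_{L^2_{t,x}}\lesssim B[u][v]$, where
$$
(\partial_t-i\io\om)u=F,\qquad(\partial_t-i\io'\om)v=F',
$$
and $u,v$ have Fourier supports in the enlarged boxes.

Put $W(t,x,x')=u(t,x)v(t,x')$. For $\zeta=(\xi,\eta)$, put $\Omega(\zeta)=\io\om(\xi)+\io'\om(\eta)$. Then
$$
(\partial_t-i\Omega)W=F\otimes v+u\otimes F'.
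$$
Let $e=(e_1,-e_1)$ and
$$
\Psi(\zeta,\zeta')=\int_0^1e\cdot\nabla\Omega(\zeta'+r(\zeta-\zeta'))\,dr .
$$
For $\zeta,\zeta'$ in the product of the enlarged boxes we have $|\Psi|\ge\nu/2$, and all derivatives of $\Psi$ are bounded. By \eqref{series},
$$
\frac1\Psi=\sum_ja_je^{i(h_j\zeta-h_j'\zeta')},\qquad A:=\sum_j|a_j|\lesssim\nu^{-1}(1+\ell/\nu)^C .
$$
Define
$$
I(t)=\sum_ja_j\iint_{x_1>x_1'}\tau_{h_j}W\ \overline{\tau_{h'_j}W}\,dx\,dx' ,
$$
so that $|I(t)|\lesssim A[u]^2[v]^2$.

Let $m(t,r)$ be the integral of $|W|^2$ over the hyperplane $x_1-x_1'=r$. The terms of $I'(t)$ which contain $\Omega$ can be written as $\int_0^\infty\widetilde m(t,r)dr$, where $\widetilde m$ is the integral of their density over the same hyperplane. The Fourier transforms of $m$ and $\widetilde m$ in $r$, evaluated at $\theta$, involve only pairs with $\zeta-\zeta'=\theta e$. For such pairs,
$$
i(\Omega(\zeta)-\Omega(\zeta'))/\Psi(\zeta,\zeta')=i\theta .
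$$
Hence $\widetilde m=\partial_rm$, and these terms contribute $-m(t,0)$.

The remaining terms of $I'$ contain $F$ or $F'$. Their integral over $J$ is at most
$$
2A\Big(\|v\|^2_{L^\infty_tL^2_x}\sup_h\|F\tau_hu\|_{L^1_{t,x}}+\|u\|^2_{L^\infty_tL^2_x}\sup_h\|F'\tau_hv\|_{L^1_{t,x}}\Big)\lesssim A[u]^2[v]^2 .
$$
Thus $\int_Jm(t,0)dt\lesssim A[u]^2[v]^2$. Bernstein's inequality in the variables $x_2,\dots,x_d$ gives
$$
\|u(t)v(t)\|_2^2\lesssim\ell^{d-1}\int\|u(t,x_1,\cdot)\|_2^2\,\|v(t,x_1,\cdot)\|_2^2\,dx_1=\ell^{d-1}m(t,0),
$$
and (i) follows.

{\it Proof of} (ii). Put $u=\D_\io(vG)$ and $E=B\|v\|_{Z_{\io'}}\|G\|_{L^2_{t,x}}$. Since $v$ is bounded and $T<\infty$, we have $vG\in L^1(J;L^2)$, so $[u]<\infty$. Testing against $z\in U^2_\io$ with Fourier support in $\Gamma$ and using (i), we get $\|u\|_{V^2_\io}\lesssim E$. By (i) again,
$$
\|vG\,\tau_hu\|_{L^1_{t,x}}\le\|G\|_{L^2_{t,x}}\|v\,\tau_hu\|_{L^2_{t,x}}\lesssim E[u].
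$$
Hence $[u]^2\lesssim E^2+E[u]$, and therefore $\|u\|_{Z_\io}\le[u]\lesssim E$. \qed

\end{document}
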